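# The entanglement asymmetry of quantum lattice systems under decay of correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a translation-invariant state of a quantum spin system on $\mathbb Z^d$ that breaks a compact Lie group $G$ to a subgroup $H$. We prove that the von Neumann entanglement asymmetry of a cube of $N$ sites is $\frac12\dim(G/H)\log N+O(1)$ whenever two-point correlations are summable. The state may be pure or mixed. Under rapid clustering, which holds for gapped ground states and high-temperature Gibbs states, the remainder converges and we identify its limit. Examples show that the formula can fail for non-summable power-law correlations, and that its Rényi analogue can fail even under exponential clustering.

## 1. Introduction

This article concerns the quantitative study of symmetry breaking. A magnet selects a direction and a superfluid selects a phase, although the underlying laws prefer none. An order parameter detects such a choice. The *entanglement asymmetry* measures how much information about the choice is stored in a region. It was introduced as a measure of the quality of a reference frame [20, 9] and was brought to many-body physics in [1].

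We study spins on $\mathbb Z^d$ with an on-site action of a compact Lie group $G$. Let $\rho$ be the reduced density matrix of a cube of $N$ sites. The asymmetry $\Delta S$ is the increase of entropy when $\rho$ is averaged over $G$. For a clustering state with unbroken subgroup $H$, one expects the universal formula
$$\Delta S=\tfrac12(\dim G-\dim H)\log N+O(1).\tag{1.1}$$
If $G/H$ is finite, one expects $\Delta S\to\log|G/H|$.

The formula for finite groups was conjectured by Capizzi and Mazzoni [3]. Capizzi and Vitale [4] extended it to Lie groups. They derived it for matrix product states on a chain, working with Rényi entropies of integer index $\ge2$, and left mixed states, higher dimensions and algebraic decay open. For the von Neumann entropy, Mazzoni, Capizzi and Piroli [16] proved upper bounds for clustering states: $\frac12\log N+O(1)$ for $U(1)$ and $\frac32\log N+O(\log\log N)$ for $SU(2)$. They argued heuristically that the first bound is typically attained, and asked what happens for power-law correlations.

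For product states, $\Delta S$ is also the redundancy of a universal source code. In that setting the constant term is known for classical models [5] and has been computed for unitarily invariant quantum models [14, 11, 12]. To our knowledge, (1.1) has remained open for general interacting states.

Our first result, Theorem 2.3, proves (1.1) for every compact Lie group and in every dimension, assuming only summable two-point correlations. Theorem 2.5 identifies the constant term under rapid clustering. For pure states this constant depends only on the volume of $G/H$ and the covariance of the broken charges (Corollary 2.6). Proposition 2.7 marks the limits of the formula. In particular, it gives an exponentially clustering state whose Rényi asymmetries of index $\ge2$ stay bounded while $\Delta S$ diverges. Hence (1.1) cannot be obtained in general by continuing the replica asymptotics.

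Let us explain the method. The asymmetry is the Holevo information that the cube carries about a uniformly random point of $G/H$. We first localize this point to a small chart. We then bound its conditional entropy from both sides by second moments, so that no limit theorem for dependent variables is needed. This step adapts the heat flow argument of Stam [19]; for versions with a quantum conditioning system see [6, 7].

The heat flow produces the Kubo–Mori Fisher information. The latter is an average, over $s\in(0,1)$, of simpler Fisher informations (cf. [15]). We apply the Stam and Cramér–Rao inequalities *for each $s$ separately* and average only at the end. This makes the two bounds agree to constant order. A one-parameter family of this kind also governs i.i.d. conversion rates of asymmetry [21], and a one-parameter bound on Holevo information by Fisher information appears in [8]. The remaining many-body difficulty is that the optimal estimator in a cube is nonlocal. We show that it can be chosen with polynomially bounded norm, so that its translates decorrelate.

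We do not treat the following questions:

- the rate of convergence of the constant term;
- the asymptotics at critical points with non-summable correlations;
- Rényi asymmetries of general pure states.

Section 2 contains the setting and the main results. In Section 3 we derive them from Proposition 3.3, which is proved in Section 4.

## Conventions and Notation

- $C<\infty$ and $c>0$ are constants independent of the cube. We write $C_s$ if they depend on $s$.
- $S(\sigma)=-\operatorname{Tr}\sigma\log\sigma$, and $h$ denotes differential entropy.
- Hermitian matrices are ordered as quadratic forms. A scalar added to a matrix is a multiple of the identity.
- For $\sigma\ge0$ and $0<s<1$ we set $\|W\|_{s,\sigma}^2=s\operatorname{Tr}\sigma W^*W+(1-s)\operatorname{Tr}\sigma WW^*$.
- The Holevo information of an ensemble is the entropy of the average state minus the average entropy. We use data processing in two standard forms [18]. The Holevo information bounds the mutual information between the label and any measurement outcome. If the state is prepared from a classical variable $Y$, the Holevo information is at most the mutual information between the label and $Y$.

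## 2. Setting and main results

Each site of $\mathbb Z^d$ carries the space $\mathbb C^D$. For finite $X\subset\mathbb Z^d$, let $\mathcal A_X$ be the algebra of operators on $(\mathbb C^D)^{\otimes X}$. Elements of these algebras are called local; they need not be self-adjoint. Let $\omega$ be a state of the infinite system that is invariant under the translations $\tau_x$. We write $\operatorname{cov}(A,B)=\omega(AB)-\omega(A)\omega(B)$.

Let $u$ be a continuous unitary representation of a compact Lie group $G$ on $\mathbb C^D$. The group need not be connected, and it acts on every site through $u$. Let $H$ be the stabilizer of $\omega$, and set $M=G/H$ and $m=\dim M$.

Let $\Lambda=\{1,\dots,\ell\}^d$ and $N=\ell^d$. Let $\rho$ be the density matrix of $\omega$ on $\Lambda$, and let $U_g=u_g^{\otimes\Lambda}$. With $dg$ the Haar probability measure, the entanglement asymmetry is
$$\Delta S=S(\rho^G)-S(\rho),\qquad \rho^G=\int_G U_g\rho U_g^*\,dg.$$
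All limits are taken as $\ell\to\infty$. We use two hypotheses.

**Assumption 2.1** (Summable correlations). For all local $A,B$ we have $\sum_x|\operatorname{cov}(A,\tau_xB)|<\infty$.

**Assumption 2.2** (Rapid clustering). There are constants $\kappa$ and $C_1,C_2,\dots$ with the following property. If $A$ is supported in a cube of side $\ell$, and $B$ is local and supported at distance at least $L\ge1$ from this cube, then for every $k$
$$|\operatorname{cov}(A,B)|\le C_k\,\ell^\kappa L^{-k}\|A\|\|B\|.$$

Assumption 2.2 implies Assumption 2.1. For finite-range interactions it holds for unique gapped ground states [10, 17] and for Gibbs states at high temperature [13].

**Theorem 2.3** (Universal formula). *Under Assumption 2.1,*
$$\Delta S=\frac m2\log N+O(1).$$
*If $m=0$, then $\Delta S\to\log|G/H|$.*

To describe the constant term, fix an $\operatorname{Ad}$-invariant inner product on the Lie algebra of $G$. It induces an invariant volume on $M$, which is the counting measure if $m=0$. Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of the orthogonal complement of the Lie algebra of $H$. Define the broken charges $q_a$ by $u_{\exp t\xi_a}=e^{-itq_a}$. We subtract constants so that $\omega(q_a)=0$; this does not change the action on states.

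For local $A,B$ set
$$\langle A,B\rangle=\sum_x\operatorname{cov}(A^*,\tau_xB),\qquad [A]_s^2=s\langle A,A\rangle+(1-s)\langle A^*,A^*\rangle.$$
The form $\langle\cdot,\cdot\rangle$ is the usual positive semidefinite form on macroscopic fluctuations. The charge covariance is the matrix $\Gamma_{ab}=\langle q_a,q_b\rangle$. The response of $A$ to a small rotation is the vector $\mathbf c(A)\in\mathbb C^m$ given by
$$\mathbf c_a(A)=i\sum_x\omega([\tau_xq_a,A]).$$
We define the *Fisher density* $f_s$ by
$$v^*f_sv=\sup_{A\text{ local}}\big\{2\operatorname{Re}v^*\mathbf c(A)-[A]_s^2\big\},\qquad v\in\mathbb C^m.\tag{2.1}$$

**Lemma 2.4.** *Under Assumption 2.1, formula (2.1) defines a Hermitian matrix that is continuous in $s\in(0,1)$. It satisfies*
$$c\le f_s\le\frac{\Gamma}{s}+\frac{\Gamma^T}{1-s},\qquad w^*f_s^{-1}w=\inf\{[A]_s^2:\mathbf c(A)=w\}.$$

**Theorem 2.5** (The constant term). *Under Assumption 2.2,*
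$$\Delta S=\frac m2\log\frac{N}{2\pi e}+\log\operatorname{vol}M+\frac12\int_0^1\log\det f_s\,ds+o(1).$$

For pure states the variational problem (2.1) can be solved.

**Corollary 2.6.** *Let $\omega$ be pure and satisfy Assumption 2.2. Then $\Gamma_0=\operatorname{Re}\Gamma$ is positive definite. If $\lambda_1,\lambda_2,\ldots\in(0,1]$ are the positive eigenvalues of $i\Gamma_0^{-1/2}(\operatorname{Im}\Gamma)\Gamma_0^{-1/2}$, then*
$$\Delta S=\frac12\log\det\frac{eN\Gamma_0}{2\pi}+\log\operatorname{vol}M+\frac12\sum_j\int_0^1\log(1-\lambda_j^2t^2)\,dt+o(1).$$

For $G=U(1)$ and finite $H$, this gives $\Delta S=\frac12\log(2\pi eN\Gamma)-\log|H|+o(1)$. As a check, take the fully polarized spin-$\frac12$ state with $G=SU(2)$. Then $\Gamma_0=\frac14$, $\lambda_1=1$ and $\operatorname{vol}M=4\pi$. The corollary gives $\log N+o(1)$, and the exact value is $\log(N+1)$.

The Rényi asymmetry of index $\alpha>1$ is $\Delta S_\alpha=(\alpha-1)^{-1}\log\big(\operatorname{Tr}\rho^\alpha/\operatorname{Tr}(\rho^G)^\alpha\big)$.

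**Proposition 2.7.** *Let $d=1$ and $G=U(1)$. There are translation-invariant mixed states with trivial $H$ of each of the following kinds.*

*(a) For any given $\gamma\in(0,1)$, we have $\operatorname{cov}(A,\tau_xB)=O(|x|^{-\gamma})$ for all local $A,B$, and $\Delta S\le\frac\gamma2\log N+O(1)$.*

*(b) Assumption 2.2 holds with exponential decay, and $\Delta S_\alpha=O(1)$ for each $\alpha\ge2$.*

## 3. Proof of the main results

For $v\in\mathbb C^m$ put $q_v=\sum_av_aq_a$ and $Q_v=\sum_{x\in\Lambda}\tau_xq_v$. For $A\in\mathcal A_X$ put
$$A_\Lambda=\sum_{x:\,X+x\subset\Lambda}\tau_x(A-\omega(A)).$$
Assumption 2.1 gives
$$\|A_\Lambda\|_{s,\rho}^2=N[A]_s^2+o(N).\tag{3.1}$$
Since $\mathcal A_X$ is finite-dimensional, this is uniform in $s$ and on bounded subsets of $\mathcal A_X$.

**Proof of Lemma 2.4.** We have $v^*\mathbf c(A)=i\langle q_v,A\rangle-i\langle A^*,q_v^*\rangle$. By Cauchy–Schwarz,
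$$|v^*\mathbf c(A)|^2\le v^*\Big(\frac\Gamma s+\frac{\Gamma^T}{1-s}\Big)v\;[A]_s^2.\tag{3.2}$$

The map $\mathbf c$ sends the self-adjoint local operators onto $\mathbb R^m$. Otherwise some real $\theta\ne0$ is orthogonal to its range. Then the derivative of $\omega$ along $\exp(t\sum\theta_a\xi_a)$ vanishes at $t=0$, and hence at every $t$. This would put $\sum\theta_a\xi_a$ in the Lie algebra of $H$, which is impossible. We may therefore fix local $A_1,\dots,A_m$ with
$$\mathbf c_a(A_b)=\delta_{ab},\qquad\omega(A_b)=0.\tag{3.3}$$

The infimum in the lemma is the square of a quotient of a Hilbert seminorm. So it equals $w^*K_sw$ for a Hermitian matrix $K_s$. We have $K_s\le C$ by (3.3), and $K_s>0$ by (3.2). Maximizing in (2.1) first over $A$ with $\mathbf c(A)=w$, and then over $w$, gives $f_s=K_s^{-1}$. The upper bound follows from (3.2). Finally, (2.1) is finite and convex in $s$, hence continuous. ∎

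The finite-volume Fisher matrix $F_s$ is defined by
$$v^*F_sv=\sup_{W\in\mathcal A_\Lambda}\big\{2\operatorname{Re}v^*\mathbf c(W)-\|W\|_{s,\rho}^2\big\}.$$
Work in an eigenbasis of $\rho$ with eigenvalues $r_i$, and put $b_{ij}=sr_j+(1-s)r_i$. Then
$$\|W\|_{s,\rho}^2=\sum_{i,j}b_{ij}|W_{ij}|^2,\qquad v^*\mathbf c(W)=\sum_{i,j}\overline{i(r_i-r_j)(Q_v)_{ij}}\;W_{ij}.$$
Omitting the terms with $b_{ij}=0$, we obtain
$$\begin{aligned}v^*F_sv&=\sum_{i,j}\frac{(r_i-r_j)^2}{b_{ij}}|(Q_v)_{ij}|^2\\&=\frac{\omega(Q_v^*Q_v)}s+\frac{\omega(Q_vQ_v^*)}{1-s}-\frac1{s(1-s)}\sum_{i,j}\frac{r_ir_j}{b_{ij}}|(Q_v)_{ij}|^2.\end{aligned}\tag{3.4}$$
In particular, Assumption 2.1 implies
$$0\le F_s\le\frac{CN}{s(1-s)}.\tag{3.5}$$

The next lemma shows that nonlocal observables have no extensive advantage over local ones.

**Lemma 3.1.** *Under Assumption 2.2, $F_s/N\to f_s$ for every $s\in(0,1)$.*

**Proof of Lemma 3.1.** Fix $s$ and a unit vector $v$. Taking $W=A_\Lambda$ and using (3.1) gives $\liminf v^*F_sv/N\ge v^*f_sv$. We prove the reverse inequality in two steps.

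*Step 1: a near-optimizer of polynomial norm.* Let $\zeta=D^{-2N}$ and $\tilde\rho=\rho+\zeta$. Define
$$W_{ij}=\frac{i(r_i-r_j)}{b_{ij}+\zeta}(Q_v)_{ij}.$$
The diagonal of $W$ vanishes, so $\omega(W)=0$. We have $|r_i-r_j|\le C_sb_{ij}$ and $\sum|(Q_v)_{ij}|^2\le CN^2D^N$. Hence
$$2\operatorname{Re}v^*\mathbf c(W)-\|W\|_{s,\rho}^2\ge\sum_{i,j}\frac{(r_i-r_j)^2}{b_{ij}+\zeta}|(Q_v)_{ij}|^2\ge v^*F_sv-C_s\zeta N^2D^N.\tag{3.6}$$
The last error term tends to zero.

Next, $W_{ij}=i\psi(t_{ij})(Q_v)_{ij}$, where
$$\psi(t)=\frac{e^t-1}{s+(1-s)e^t},\qquad t_{ij}=\log\frac{r_i+\zeta}{r_j+\zeta}\in[-CN,CN].$$
Both $\psi$ and $\psi'$ are bounded by $C_s$. Cutting $\psi$ off smoothly outside this interval gives a function of $H^1(\mathbb R)$-norm at most $C_s\sqrt N$. This function can be written as $\int e^{it\lambda}\hat\psi(\lambda)\,d\lambda$ with $\|\hat\psi\|_{L^1}\le C_s\sqrt N$. Therefore
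$$W=i\int\hat\psi(\lambda)\,\tilde\rho^{\,i\lambda}Q_v\tilde\rho^{-i\lambda}\,d\lambda,\qquad\|W\|\le C_sN^{3/2}.\tag{3.7}$$

*Step 2: decorrelation of translates.* Let $L=\lceil\sqrt\ell\,\rceil$ and $n=\ell+L$. The function
$$\varphi(x)=s\operatorname{cov}(W^*,\tau_xW)+(1-s)\operatorname{cov}(W,\tau_xW^*)$$
is summable and positive definite. Its sum over $n\mathbb Z^d$ is the average of $n^d$ values of its nonnegative Fourier transform. One of these values is $[W]_s^2$.

For $z\ne0$, the cubes $\Lambda$ and $\Lambda+nz$ are at distance at least $L|z|_\infty$. By (3.7) and Assumption 2.2 with $k$ large,
$$n^{-d}[W]_s^2\le\sum_{z\in\mathbb Z^d}\varphi(nz)\le\|W\|_{s,\rho}^2+C_{s,k}\,\ell^\kappa N^3L^{-k}=\|W\|_{s,\rho}^2+o(1).$$
Insert $A=n^{-d}W$ in (2.1) and use (3.6). This gives $v^*f_sv\ge n^{-d}(v^*F_sv-o(1))$. Since $n^d/N\to1$, the lemma follows. ∎

**Lemma 3.2.** *If $\omega$ is pure and satisfies Assumption 2.2, then $f_s=\Gamma/s+\Gamma^T/(1-s)$.*

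**Proof of Lemma 3.2.** We have $r_ir_j/b_{ij}\le C_s\sqrt{r_ir_j}$. By (3.4) and Lemma 3.1, it suffices to prove
$$\sum_{i,j}\sqrt{r_ir_j}\,|(Q_v)_{ij}|^2=o(N).\tag{3.8}$$
Let $\Lambda'\subset\Lambda$ be the cube of sites at distance at least $L=\lceil\sqrt\ell\,\rceil$ from $\Lambda^c$. Write $Q_v=Q'+Q''$, where $Q'$ is the sum over $\Lambda'$. By Assumption 2.1,
$$\sum\sqrt{r_ir_j}\,|Q''_{ij}|^2\le\|Q''\|_{1/2,\rho}^2\le C|\Lambda\setminus\Lambda'|=o(N).$$

The GNS space of $\omega$ factorizes as $(\mathbb C^D)^{\otimes\Lambda}\otimes\mathcal K$. Since $\omega$ is pure, the observables outside $\Lambda$ act irreducibly on $\mathcal K$. By Kaplansky's density theorem, every bounded $B$ on $\mathcal K$ is a strong limit of such local observables of norm at most $\|B\|$. So Assumption 2.2 applies to $Q'$ and $B$.

Write the GNS vector in Schmidt form, $\Psi=\sum_{r_i>0}\sqrt{r_i}\,e_i\otimes e_i'$. Let $B$ have entries $\overline{Q'_{ij}}$ on the span of the $e_i'$, and let it vanish on the orthogonal complement. Then $\|B\|\le\|Q'\|\le CN$. Since $\omega(Q')=0$,
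$$\sum\sqrt{r_ir_j}\,|Q'_{ij}|^2=(\Psi,(Q'\otimes B)\Psi)\le C\,C_k\,\ell^\kappa N^2L^{-k}.$$
This tends to zero for large $k$, which proves (3.8). ∎

We now state the central estimates. They require only summable correlations.

**Proposition 3.3.** *Let $a_N=\frac m2\log\frac N{2\pi e}+\log\operatorname{vol}M$. Under Assumption 2.1,*
$$\Delta S\ge a_N+\frac12\int_0^1\log\det f_s\,ds-o(1),\tag{3.9}$$
$$\Delta S\le a_N+\frac12\int_0^1\log\det\Big(\frac{F_s}N+\frac{CN^{-1/3}}{s(1-s)}\Big)ds+o(1).\tag{3.10}$$
*For $m=0$ the determinants are equal to $1$.*

The proof is given in Section 4.

**Proof of Theorem 2.3.** Insert $f_s\ge c$ in (3.9) and (3.5) in (3.10). The function $\log(s(1-s))$ is integrable, so both integrals are controlled by constants. For $m=0$, both bounds equal $\log|M|+o(1)$. ∎

**Proof of Theorem 2.5.** By Lemma 3.1, the integrand in (3.10) converges pointwise to $\log\det f_s$. By (3.5), it is at most $m\log\frac C{s(1-s)}$. The reverse Fatou lemma gives an upper bound that matches (3.9). ∎

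**Proof of Corollary 2.6.** By Lemma 3.2,
$$f_s=\frac{\Gamma_0+i(1-2s)\operatorname{Im}\Gamma}{s(1-s)}.$$
In particular, $4\Gamma_0=f_{1/2}>0$. The nonzero eigenvalues of $i\Gamma_0^{-1/2}(\operatorname{Im}\Gamma)\Gamma_0^{-1/2}$ come in pairs $\pm\lambda_j$, and $\lambda_j\le1$ because $\Gamma\ge0$. Thus
$$\det f_s=(s(1-s))^{-m}\det\Gamma_0\prod_j\big(1-\lambda_j^2(1-2s)^2\big).$$
Now apply Theorem 2.5 and $\int_0^1\log(s(1-s))\,ds=-2$. ∎

**Proof of Proposition 2.7.** *(a)* Let $u_\theta=\operatorname{diag}(1,e^{i\theta})$. For independent standard Gaussians $Z_{j,y}$, set
$$\phi_x=\sum_{j\ge0}2^{-j(1+\gamma)/2}\sum_{y=x}^{x+2^j-1}Z_{j,y}.$$
This is a stationary Gaussian sequence with covariance $O(|x|^{-\gamma})$. Let $\omega$ be the average of the product states with vectors $(1,e^{i\phi_x})/\sqrt2$. Then $H$ is trivial, since $\mathbb Ee^{i\phi_0}\ne0$. For disjoint supports, $\operatorname{cov}(A,\tau_xB)$ is the covariance of two trigonometric polynomials in finitely many phases. Gaussian interpolation bounds it by $O(|x|^{-\gamma})$.

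Choose $j$ with $2N\le2^j<4N$. The variables $Z_{j,y}$ with $N\le y\le2^j$ contribute the same term to every $\phi_x$, $x\in\Lambda$. This term has variance at least $cN^{-\gamma}$ and is independent of the remaining terms. Hence $\rho$ is a fixed state rotated by a random angle $\vartheta$, whose density on the circle is at most $CN^{\gamma/2}$. The state $U_g\rho U_g^*$ can be prepared from $g+\vartheta$. Data processing gives
$$\Delta S\le\log2\pi-h(\vartheta)\le\tfrac\gamma2\log N+C.$$

*(b)* Let $p_k=\beta a^kk^{-2}$, $k\ge1$, be a probability distribution. As $a\uparrow1$ we have $\beta\to6/\pi^2$, so we can fix $a<1$ with $\beta\le2/3$. The tails $T_k=\sum_{j\ge k}p_j$ satisfy $p_k\le T_k\le p_k/(1-a)$.

Take the stationary renewal process with gap law $(p_k)$, and let $u_\theta=\operatorname{diag}(1,1,e^{i\theta})$. Place the vector $(0,1,1)/\sqrt2$ at the renewal sites and $(1,0,0)$ elsewhere. Let $\omega$ be the averaged state. Then $H$ is trivial.

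The process can be generated from independent uniform variables $\upsilon_x$. The site $x$ is a renewal if $\upsilon_x\le p_k/T_k$, where $k$ is the distance to the previous renewal. Every site with $\upsilon_x\le1-a$ is a forced renewal. Suppose that both gaps of $L-1$ sites adjacent to an interval contain a forced renewal. Then the process in the interval and the process beyond the gaps are determined by disjoint sets of the $\upsilon_x$. Hence the covariance in Assumption 2.2 is at most $Ca^L\|A\|\|B\|$.

Different renewal patterns give orthogonal vectors, so the nonzero eigenvalues of $\rho$ are the pattern probabilities. Let $\mu$ be the mean gap. The empty pattern has probability $\mu^{-1}\sum_{k>N}T_k\ge ca^NN^{-2}$. Its vector is $G$-invariant, so
$$\operatorname{Tr}(\rho^G)^\alpha\ge(ca^NN^{-2})^\alpha.$$

A nonempty pattern corresponds to a composition $k_1+\dots+k_n=N+1$ and has probability $\mu^{-1}T_{k_1}p_{k_2}\cdots p_{k_{n-1}}T_{k_n}$. Including the empty pattern as $n=1$, every pattern has probability at most $C\prod_ip_{k_i}$. Some $k_i$ is at least $N/n$. For $\alpha\ge2$ we also have $\sum_k(\beta k^{-2})^\alpha\le\frac49\cdot\frac{\pi^4}{90}<\frac12$. Therefore
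$$\operatorname{Tr}\rho^\alpha\le C^\alpha a^{\alpha N}\sum_{n\ge1}n\,(n/N)^{2\alpha}\,2^{1-n}\le C(\alpha)\,(a^NN^{-2})^\alpha.$$
Together with the lower bound above, this shows that $\Delta S_\alpha$ is bounded. ∎

## 4. Proof of Proposition 3.3

We localize the random point of $M$ at the scale
$$\varepsilon=N^{-1/3}.$$
Since $\varepsilon\gg N^{-1/2}$, the system determines the point much more precisely than $\varepsilon$. This makes the localization lossless up to $o(1)$. Since $\varepsilon^2\ll N^{-1/2}$, the bias of a linear estimator is negligible on this scale.

Section 4.1 contains an entropy inequality in $\mathbb R^m$ and the localization lemma. In Sections 4.2 and 4.3 we combine them. If $m=0$, then $\mathbb R^m$ is a point and only the localization lemma is needed.

### 4.1. Auxiliary estimates

Let $\nu$ be a bounded probability density on $\mathbb R^m$ with compact support. Let $\theta\mapsto\sigma_\theta$ be a smooth family of density matrices on a finite-dimensional space, and let $\chi(\nu)$ be the Holevo information of this ensemble. Define the Hermitian error matrix $V_s$ by
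$$w^*V_sw=\min_X\int\|X-w\cdot\theta\|_{s,\sigma_\theta}^2\,\nu(\theta)\,d\theta.$$
Here $w\cdot\theta=\sum_aw_a\theta_a$, and $X$ ranges over all operators. This expression is concave in $s$, hence continuous on $(0,1)$.

**Lemma 4.1.** *(a) We have*
$$h(\nu)-\chi(\nu)\le\frac m2\log2\pi e+\frac12\int_0^1\log\det V_s\,ds.$$

*(b) Assume that $\sqrt\nu\in C^1$, and let $I_\nu=4\int\nabla\sqrt\nu\,(\nabla\sqrt\nu)^T$. Let $E_s$ be continuous in $s$, with $0\le E_s\le C/(s(1-s))$. Suppose that*
$$|v^*\operatorname{Tr}(\nabla\sigma_\theta\,W)|^2\le v^*E_sv\,\|W\|_{s,\sigma_\theta}^2$$
*for all $v$, $W$ and $\theta\in\operatorname{supp}\nu$. Then*
$$h(\nu)-\chi(\nu)\ge\frac m2\log2\pi e-\frac12\int_0^1\log\det(E_s+I_\nu)\,ds.$$

**Proof of Lemma 4.1.** *Step 1: the heat flow.* Put $R(\theta)=\nu(\theta)\sigma_\theta$ and $\bar\sigma=\int R$. Let $R_t$ be the convolution of $R$ with the centered Gaussian density of covariance $t$. Set
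$$\Phi(t)=-\int\operatorname{Tr}R_t(y)\log R_t(y)\,dy-S(\bar\sigma).$$
Then $\Phi(0)=h(\nu)-\chi(\nu)$. As $t\downarrow0$, we have $R_t\to R$ almost everywhere, with a uniform Gaussian bound. So $\Phi$ is continuous at $0$.

Let $\nu_t=\operatorname{Tr}R_t$. The difference $h(\nu_t)-\Phi(t)$ is the Holevo information of the ensemble $R_t/\nu_t$. By data processing, it lies between $0$ and $h(\nu_t)-\frac m2\log2\pi et$. Also $h(\nu_t)\le\frac m2\log2\pi e(t+C)$. Hence
$$\Phi(t)=\tfrac m2\log2\pi et+o(1)\qquad(t\to\infty).\tag{4.1}$$

Since $\nu$ has compact support, the following bounds hold locally uniformly in $t>0$:
$$e^{-C(1+|y|^2)}\bar\sigma\le R_t(y)\le Ce^{-|y|^2/C}\bar\sigma,\qquad\pm\partial R_t(y)\le C(1+|y|^2)R_t(y).$$
Here $\partial$ is any derivative of order one or two in $y$. We take logarithms on the support of $\bar\sigma$. The bounds allow us to differentiate under the integral and integrate by parts, which gives
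$$\Phi'(t)=\frac12\sum_a\int\operatorname{Tr}(\partial_aR_t)(\partial_a\log R_t)\,dy.$$

Let $r_i=r_i(t,y)$ now denote the eigenvalues of $R_t(y)$. In the corresponding eigenbasis, define
$$v^*J_s(t)v=\int\sum_{i,j}\frac{|(\sum_av_a\partial_aR_t)_{ij}|^2}{sr_j+(1-s)r_i}\,dy.$$
The derivative of the logarithm multiplies the $(i,j)$ entry by
$$\frac{\log r_i-\log r_j}{r_i-r_j}=\int_0^1\frac{ds}{sr_j+(1-s)r_i}.$$
Consequently,
$$\Phi(T)-\Phi(0)=\frac12\int_0^1\int_0^T\operatorname{tr}J_s(t)\,dt\,ds.\tag{4.2}$$

For operator-valued functions $W(y)$, put
$$\|W\|_t^2=\int\|W(y)\|_{s,R_t(y)}^2\,dy,\qquad\gamma(W)=\int\operatorname{Tr}(\nabla R_t(y)\,W(y))\,dy.$$
Completing the square as in (3.4) gives
$$v^*J_s(t)v=\sup_W\big\{2\operatorname{Re}v^*\gamma(W)-\|W\|_t^2\big\}.\tag{4.3}$$
The supremum is unchanged if we restrict it to bounded, compactly supported $W$.

*Step 2: proof of (a).* Fix $w$, and let $X$ attain the minimum defining $w^*V_sw$. For $W(y)=X-w\cdot y$ we have $\gamma(W)=w$ and $\|W\|_t^2=w^*(V_s+t)w$. Optimizing over $w$ in (4.3) gives $J_s(t)\ge(V_s+t)^{-1}$. By (4.2),
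$$\Phi(T)-\Phi(0)\ge\frac m2\log T-\frac12\int_0^1\log\det V_s\,ds.$$
Let $T\to\infty$ and use (4.1).

*Step 3: proof of (b).* Write $J_s=E_s+I_\nu$, which is positive definite. Let $W$ be bounded, let $z$ be a centered Gaussian vector of covariance $t$, and put $\bar W(\theta)=\mathbb EW(\theta+z)$. Then $\|W\|_t^2=n_1+n_2$, where
$$n_1=\int\|\bar W(\theta)\|_{s,R(\theta)}^2\,d\theta,\qquad n_2=\int\mathbb E\|W(\theta+z)-\bar W(\theta)\|_{s,R(\theta)}^2\,d\theta.$$
We compute $\gamma=\gamma(W)$ in two ways.

First let the derivative fall on $R$. Put $\bar w(\theta)=\operatorname{Tr}\sigma_\theta\bar W(\theta)$. Since $\operatorname{Tr}\nabla\sigma_\theta=0$,
$$\gamma=\int\Big(\bar w\,\nabla\nu+\nu\operatorname{Tr}\big(\nabla\sigma_\theta\,(\bar W-\bar w)\big)\Big)\,d\theta.$$
We have $\|\bar W\|_{s,\sigma_\theta}^2=|\bar w|^2+\|\bar W-\bar w\|_{s,\sigma_\theta}^2$. Cauchy–Schwarz therefore gives $|v^*\gamma|^2\le n_1\,v^*J_sv$ for all $v$. Equivalently, $\gamma^*J_s^{-1}\gamma\le n_1$.

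Next let the derivative fall on the Gaussian. Since $\mathbb Ez=0$,
$$\gamma=-\frac1t\int\mathbb E\Big[z\operatorname{Tr}R(\theta)\big(W(\theta+z)-\bar W(\theta)\big)\Big]\,d\theta.$$
Using $|\operatorname{Tr}\sigma B|\le\|B\|_{s,\sigma}$ for density matrices $\sigma$, we obtain $t|\gamma|^2\le n_2$.

Adding the two bounds gives $\gamma^*(J_s^{-1}+t)\gamma\le\|W\|_t^2$. By (4.3), $J_s(t)\le(J_s^{-1}+t)^{-1}$. Then (4.2) yields
$$\Phi(T)-\Phi(0)\le\frac m2\log T+\frac12\int_0^1\log\det(J_s+T^{-1})\,ds.$$
Let $T\to\infty$, using (4.1) and monotone convergence. ∎

We turn to the localization. The stabilizers of the restrictions of $\omega$ to increasing cubes form a decreasing chain of closed subgroups with intersection $H$. In a compact Lie group such a chain is eventually constant. So there is a fixed cube $\Lambda_0$ on which the stabilizer is exactly $H$.

For $y=gH$ let $\rho_y=U_g\rho U_g^*$, and let $\rho_y^0$ be the corresponding state on $\Lambda_0$. The orbit map $y\mapsto\rho_y^0$ is a smooth embedding of $M$. The Hilbert–Schmidt distance
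$$\delta(y,y')=\|\rho_y^0-\rho_{y'}^0\|_2$$
is therefore a $G$-invariant metric on $M$. Write $o=H\in M$. For a bounded probability density $p$ on $M$, put $\rho_p=\int p(y)\rho_y\,dy$ and $\chi(p)=S(\rho_p)-S(\rho)$.

**Lemma 4.2.** *For every such $p$,*
$$\Delta S\le\log\operatorname{vol}M-h(p)+\chi(p).\tag{4.4}$$
*Under Assumption 2.1, the density $p(y)=Z^{-1}e^{-\delta(o,y)/\varepsilon}$ also satisfies, for large $N$,*
$$\Delta S\ge\log\operatorname{vol}M-h(p)+\chi(p)-\frac C{\varepsilon\sqrt N}.\tag{4.5}$$

**Proof of Lemma 4.2.** Let $g$ be Haar distributed and let $Y_0\sim p$ be independent of $g$. Put $Y=gY_0$, and prepare the system in the state $\rho_Y$. Given $g$, its state is $U_g\rho_pU_g^*$. So the Holevo information about $g$ is
$$S(\rho^G)-S(\rho_p)=\Delta S-\chi(p).$$
By data processing, this is at most $I(g;Y)=\log\operatorname{vol}M-h(p)$. This proves (4.4).

For (4.5) we construct an estimator of $Y$. Choose a self-adjoint Hilbert–Schmidt orthonormal basis $(O_j)$ of $\mathcal A_{\Lambda_0}$. For each $j$, measure $O_j$ on at least $cN$ translates of $\Lambda_0$ and average the outcomes. We take all these translates disjoint and inside $\Lambda$.

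In the state $\rho_y$, the $j$th average has mean $\operatorname{Tr}\rho_y^0O_j$. By Assumption 2.1 its variance is at most $C/N$. This is uniform in $y$, because the rotated $O_j$ form a bounded subset of $\mathcal A_{\Lambda_0}$. We thus have a matrix estimate of $\rho_y^0$ with mean square error at most $C/N$. Let $\hat Y\in M$ label a nearest point of the orbit. Then $\mathbb E\,\delta(Y,\hat Y)\le C/\sqrt N$.

For every $\hat y$, the function $g\mapsto\operatorname{vol}(M)\,p(g^{-1}\hat y)$ is a probability density on $G$. Data processing and the nonnegativity of relative entropy (the variational bound of [2]) give
$$\Delta S-\chi(p)\ge I(g;\hat Y)\ge\mathbb E\log\big(\operatorname{vol}(M)\,p(g^{-1}\hat Y)\big).$$
By the triangle inequality and the invariance of $\delta$,
$$\log p(g^{-1}\hat Y)\ge\log p(Y_0)-\delta(Y,\hat Y)/\varepsilon.$$
Taking expectations proves (4.5). ∎

In the rest of the proof we write
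$$g(\theta)=\exp\Big(\sum_a\theta_a\xi_a\Big),\qquad\sigma_\theta=U_{g(\theta)}\,\rho\,U_{g(\theta)}^*.$$
Fix a small closed ball around $0\in\mathbb R^m$. On it, $\theta\mapsto g(\theta)o$ is a chart of $M$ with Jacobian $1+O(|\theta|)$, and $\delta(o,g(\theta)o)$ is comparable to $|\theta|$. Outside the image of this ball we have $\delta(o,\cdot)\ge c$.

### 4.2. Proof of (3.9) in Proposition 3.3

Let $p$ be the density in (4.5). Then $Z$ is comparable to $\varepsilon^m$, and $|\log p|\le C/\varepsilon$. The mass $\eta$ of $p$ outside the chart is at most $C\varepsilon^{-m}e^{-c/\varepsilon}$, which is smaller than any power of $N$.

Condition $p$ on the chart, and let $\nu$ be the resulting density on $\mathbb R^m$. It satisfies $\nu(\theta)\le C\varepsilon^{-m}e^{-c|\theta|/\varepsilon}$. Hence $h(p)=h(\nu)+o(1)$ and $\int|\theta|^4\nu\le CN^{-4/3}$. By concavity of $S$ and the bound $\chi(\nu)\le N\log D$,
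$$\chi(p)\ge(1-\eta)\chi(\nu)\ge\chi(\nu)-o(1).$$
Since $\varepsilon\sqrt N\to\infty$, the estimate (4.5) and Lemma 4.1(a) yield
$$\Delta S\ge a_N-\frac12\int_0^1\log\det(NV_s)\,ds-o(1).\tag{4.6}$$

It remains to estimate $V_s$. Fix $w\in\mathbb C^m$ and a local $A$ with $\mathbf c(A)=w$ and $\omega(A)=0$. Let $X$ be the average of the $N(1+o(1))$ translates of $A$ that lie in $\Lambda$. The rotated operator $A_\theta=U_{g(\theta)}^*AU_{g(\theta)}$ has the same support as $A$, and
$$\omega(A_\theta)=w\cdot\theta+O(|\theta|^2).$$
Splitting into variance and bias, and using (3.1), we obtain
$$\|X-w\cdot\theta\|_{s,\sigma_\theta}^2=\frac{[A_\theta]_s^2+o(1)}N+O(|\theta|^4),$$
uniformly in $\theta$ and $s$. The density $\nu$ concentrates at $0$, and $N\int|\theta|^4\nu\to0$. Hence $\limsup Nw^*V_sw\le[A]_s^2$. Subtracting a constant from $A$ changes neither $\mathbf c(A)$ nor $[A]_s$, so Lemma 2.4 gives
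$$\limsup Nw^*V_sw\le w^*f_s^{-1}w.$$

The same estimate for the fixed operators in (3.3) gives $NV_s\le C$, uniformly in $s$, for large $N$. Every subsequential limit of $NV_s$ is thus at most $f_s^{-1}$. It follows that
$$\limsup\log\det(NV_s)\le-\log\det f_s.$$
The reverse Fatou lemma and (4.6) prove (3.9). ∎

### 4.3. Proof of (3.10) in Proposition 3.3

Fix a smooth function $\phi\ge0$, supported in the unit ball, with $\int\phi^2=1$. Let $\nu(\theta)=\varepsilon^{-m}\phi(\theta/\varepsilon)^2$, and let $p$ be its image on $M$. Then
$$h(p)=h(\nu)+O(\varepsilon),\qquad\chi(p)=\chi(\nu),\qquad I_\nu\le C\varepsilon^{-2}=CN^{2/3}.$$

Let $P_{ab}(\theta)$ be the component of $g(\theta)^{-1}\partial_ag(\theta)$ along $\xi_b$. The real matrix $P(\theta)$ does not depend on $\Lambda$ and equals $1+O(|\theta|)$. The generators of $H$ commute with $\rho$. Therefore, for every $W\in\mathcal A_\Lambda$,
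$$\operatorname{Tr}(\nabla\sigma_\theta\,W)=P(\theta)\,\mathbf c(W_\theta),\qquad W_\theta=U_{g(\theta)}^*WU_{g(\theta)}.$$
Also $\|W_\theta\|_{s,\rho}=\|W\|_{s,\sigma_\theta}$. By the definition of $F_s$,
$$|v^*\operatorname{Tr}(\nabla\sigma_\theta\,W)|^2\le v^*P(\theta)F_sP(\theta)^Tv\;\|W\|_{s,\sigma_\theta}^2.$$
For $|\theta|\le\varepsilon$, the bound (3.5) gives
$$P(\theta)F_sP(\theta)^T\le E_s:=F_s+\frac{CN^{2/3}}{s(1-s)}.$$
Now (4.4) and Lemma 4.1(b) yield
$$\Delta S\le\log\operatorname{vol}M-\frac m2\log2\pi e+\frac12\int_0^1\log\det\Big(F_s+\frac{CN^{2/3}}{s(1-s)}\Big)ds+O(\varepsilon).$$
Taking a factor $N^m$ out of the determinant gives (3.10). ∎
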